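# Sketching a Two-Table Join with the Haar Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayaram, Samadian, Woodruff and Ye showed that a subspace embedding of the join of two tables can be computed in input-sparsity time, without forming the join. We give a short, self-contained proof with better bounds. A Haar transform turns the join, exactly and deterministically, into an ordinary matrix that is only a logarithmic factor larger than the input. One CountSketch of that matrix finishes the proof. We also derive their regression theorem, and show that the logarithmic factor in the exact reduction is necessary.

## 1. Introduction

Let $T_1,T_2$ be real tables with $n_1,n_2$ rows. The *key* of a row is its restriction to the columns that the tables share. The join $J=T_1\bowtie T_2\in\mathbb R^{N\times d}$ has one row for each pair of rows with equal keys, so $N$ can be as large as $n_1n_2$. We assume $N\ge1$ and write

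$$n=n_1+n_2,\qquad z=\operatorname{nnz}(T_1)+\operatorname{nnz}(T_2)+n .$$

Thus $z$ is the size of the input, and $z=O(nd)$.

Rows are given as lists of their nonzero entries in column order. Arithmetic operations, square roots and random draws have unit cost. The norm $\|\cdot\|$ is Euclidean, and $\tilde O$ hides polylogarithmic factors in the dimensions.

### Previous results

The main theorem of Jayaram, Samadian, Woodruff and Ye [1, Theorem 1] computes $SJ$ for a random $S\in\mathbb R^{k\times N}$ such that, with probability at least $9/10$,

$$(1-\varepsilon)\|Jx\|^2\le\|SJx\|^2\le(1+\varepsilon)\|Jx\|^2\qquad\text{for all }x\in\mathbb R^d. \tag{1}$$

It offers a choice of two bounds, shown here with ours.

| | time | rows $k$ |
|---|---|---|
| [1], dense case | $\tilde O((nd+d^3)/\varepsilon^2)$ | $\tilde O(d^2/\varepsilon^2)$ |
| [1], sparse case | $\tilde O((z+d^5)/\varepsilon^2)$ | $\tilde O(d^4/\varepsilon^2)$ |
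| this paper | $O(z\log n+d^3/\varepsilon^2)$ | $\lceil 20d^2/\varepsilon^2\rceil$ |

The proof in [1] divides the join into large and small blocks. Large blocks are treated with the tensor sketch of Ahle et al. [2], followed by CountSketch. Small blocks need the uniform-sampling theorem for generalized leverage scores [3], an OSNAP embedding [4], a Johnson–Lindenstrauss projection, a randomized kernel test, and a data structure for sampling rows of an implicit matrix.

The closest later work is the FiGaRo algorithm of Olteanu, Vortmeier and Živanović [5]. For two tables, it uses orthogonal transformations to reduce $J$ to at most $n$ nonzero rows, with $O(nd)$ arithmetic operations. Following it by CountSketch is the simplest earlier route we know to the *dense* bound. It does not give the sparse bound, because its rows are built from prefix sums. A table with $p$ one-hot rows can produce $\Theta(p^2)$ nonzeros.

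One could keep those rows implicit and turn to the method of Shi and Woodruff [6] for matrices with fast matrix–vector products. That brings back the leverage-score machinery of [3].

### What is new

**Theorem 1 (exact sparse compression).** In deterministic time $O(z\log n)$ one can compute a matrix $M\in\mathbb R^{r\times d}$, with $r<n$ rows and $O(z\log n)$ nonzeros, such that

$$\|Mx\|=\|Jx\|\qquad\text{for all }x\in\mathbb R^d .$$

Moreover $M=QJ$, where $Q$ has orthonormal rows and depends only on the keys.

**Theorem 2 (subspace embedding).** Let $0<\varepsilon<1$ and $k=\lceil 20d^2/\varepsilon^2\rceil$. In time $O(z\log n+d^3/\varepsilon^2)$ one can draw a matrix $S\in\mathbb R^{k\times N}$ and compute $SJ$, so that (1) holds with probability at least $9/10$.

As in [1], $S$ is represented implicitly, since $N$ can exceed the running time. Theorem 2 gives the full guarantee of [1, Theorem 1], with a different algorithm that meets both bounds at once. The term $d^3/\varepsilon^2$ is only the cost of writing the output as a dense array.

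The idea of compressing a join by orthogonal transformations is due to [5]. Our observation is that the Haar basis does this while preserving sparsity. The proof then needs no case distinction, tensor sketch, leverage scores or matrix concentration. Sections 2 and 3 contain all of it and rely on no cited result. The only probabilistic inequality used is Markov's.

Sections 4 and 5 are supplements. The first derives the regression theorem [1, Theorem 2], and the second shows that Theorem 1 is tight. We do not treat the separate results of [1] on ridge regression over more than two tables.

## 2. Compressing the join

Write $\mathbf 1_p$ for the all-ones vector in $\mathbb R^p$, $\chi_L$ for the indicator vector of a set $L$, and $e_1$ for the first standard basis vector. The following is the classical Haar basis; see [7] for its role among sparse orthogonal matrices.

**Lemma 3.** For every $p\ge1$ there is an orthogonal $p\times p$ matrix $H_p$ with $H_p\mathbf 1_p=\sqrt p\,e_1$ and with at most $1+\lceil\log_2p\rceil$ nonzeros in each column. Its nonzeros can be listed in time linear in their number.

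*Proof.* Split $\{1,\dots,p\}$ into two halves whose sizes differ by at most one, and recurse until only singletons remain. There are $p-1$ splits, and each index takes part in at most $\lceil\log_2p\rceil$ of them.

Let the first row of $H_p$ be $\mathbf 1_p/\sqrt p$. For each split into halves $L,R$, add the row

$$\frac{\chi_L}{|L|}-\frac{\chi_R}{|R|},$$

divided by its length $\sqrt{1/|L|+1/|R|}$. This row sums to zero, so it is orthogonal to every vector that is constant on $L\cup R$. The first row is such a vector, and so is the row of every other split of equal or smaller depth. Hence the rows are orthonormal and $H_p\mathbf 1_p=\sqrt p\,e_1$. The formulas list the nonzeros directly. ∎

**Proof of Theorem 1.** Group the rows by key, and discard keys that occur in only one table. Pad all rows with zeros to the $d$ columns of $J$, and set the key columns of $T_2$ to zero. Each row of $J$ is now the sum of the two rows that produce it.

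Fix a key, and let $A\in\mathbb R^{p\times d}$ and $B\in\mathbb R^{q\times d}$ hold the rows of the two tables with that key. The corresponding block of $J$ has rows $A_i+B_j$, indexed by pairs $(i,j)$. It therefore equals $A\otimes\mathbf 1_q+\mathbf 1_p\otimes B$. Multiply it by the orthogonal matrix $H_p\otimes H_q$:

$$(H_p\otimes H_q)\,(A\otimes\mathbf 1_q+\mathbf 1_p\otimes B)\;=\;\sqrt q\,(H_pA)\otimes e_1\;+\;\sqrt p\;e_1\otimes(H_qB). \tag{2}$$

On the right, row $(i,j)$ vanishes unless $i=1$ or $j=1$. Keep only those $p+q-1$ rows. They are the rows of $\sqrt q\,H_pA$ and of $\sqrt p\,H_qB$, with the two first rows replaced by their sum.

Let $M$ consist of the kept rows for all keys. It has fewer than $n$ rows. We obtained it from $J$ by applying a block-diagonal orthogonal matrix and deleting zero rows, so $\|Mx\|=\|Jx\|$ for all $x$. The kept rows of that orthogonal matrix form $Q$.

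It remains to count the work. Grouping by merge sort takes time $O(z\log n)$, since each comparison costs at most a constant times the size of the row it outputs. Listing all the Haar matrices takes time $O(n\log n)$.

Store $M$ as a list of triples (row, column, value), where values at the same position are understood to add. By Lemma 3, each nonzero of $A$ contributes at most $1+\lceil\log_2p\rceil$ triples to $H_pA$, and likewise for $B$. Each input row has just one key. So the list has length $O(z\log n)$ and is produced in that time. ∎

*Remark.* Since $p,q\le N$, the work after grouping is also $O(z\log 2N)$. Grouping is needed in [1] too, and takes expected time $O(z)$ with hashing. So it does not matter whether $\tilde O$ hides logarithms of $n$ or, as in [1], of $N$.

## 3. Sketching the compressed matrix

We now apply CountSketch, which Clarkson and Woodruff [8] showed to be a subspace embedding. For completeness we include the second-moment argument of Nelson and Nguyễn [4] and Meng and Mahoney [9].

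**Proof of Theorem 2.** For $i=1,\dots,r$, choose a bucket $h_i\in\{1,\dots,k\}$ and a sign $\sigma_i\in\{\pm1\}$, all uniformly and independently. Let $C\in\mathbb R^{k\times r}$ have $i$-th column $\sigma_ie_{h_i}$, and put $S=CQ$.

To compute $SJ=CM$, start with a $k\times d$ array of zeros. For each triple $(i,c,v)$ of $M$, add $\sigma_iv$ to entry $(h_i,c)$. The total time is $O(z\log n+kd)$.

Let the columns of $W$ be an orthonormal basis of the column space of $M$, and let $w_i^\top$ be the $i$-th row of $W$. Then $\sum_i\|w_i\|^2=\operatorname{rank}M\le d$. Since $C^\top C$ has unit diagonal,

$$E:=W^\top C^\top CW-I=\sum_{i<j}\sigma_i\sigma_j\,[h_i=h_j]\,\bigl(w_iw_j^\top+w_jw_i^\top\bigr).$$

When we expand $\|E\|_F^2$, the signs make every cross term between different pairs have mean zero. Therefore

$$\mathbb E\|E\|_F^2=\frac1k\sum_{i<j}\bigl\|w_iw_j^\top+w_jw_i^\top\bigr\|_F^2\le\frac4k\sum_{i<j}\|w_i\|^2\|w_j\|^2\le\frac{2d^2}{k}\le\frac{\varepsilon^2}{10}.$$

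By Markov's inequality, $\|E\|_F\le\varepsilon$ with probability at least $9/10$. Suppose this holds. Given $x$, write $Mx=Wy$, so that $\|y\|=\|Mx\|=\|Jx\|$. Then

$$\bigl|\,\|SJx\|^2-\|Jx\|^2\,\bigr|=|y^\top Ey|\le\varepsilon\|y\|^2=\varepsilon\|Jx\|^2 ,$$

which is (1). ∎

## 4. Regression

Theorem 1 turns least squares on a join into least squares on an explicit sparse matrix, to which any single-table solver applies.

**Corollary 4.** Let $J_U$ be the restriction of $J$ to a set $U$ of columns, let $b$ be a column of $J$, and let $0<\varepsilon\le1/2$. In time

$$\tilde O\bigl(d^3+(z+d^2)\log(1/\varepsilon)\bigr)$$

one can compute $\hat x$ such that, with probability at least $9/10$,

$$\|J_U\hat x-b\|\le(1+\varepsilon)\min_x\|J_Ux-b\| .$$

The sharpest form of [1, Theorem 2] has $\min\{nd+d^3,\,d^5\}$ in place of our $d^3$. That paper assumes there are no zero rows, so its count of nonzeros is $\Theta(z)$.

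We spell out the standard preconditioning argument; see [8] and [10, §2.6]. It uses one general fact about explicit matrices.

**Fact** (Nelson and Nguyễn [4, Theorem 9], with constant accuracy and failure probability). For any $M\in\mathbb R^{r\times d}$, one can draw in time $\tilde O(r)$ a matrix $\Pi$ with $O(d\log^8 2d)$ rows and $O(\log^3 2d)$ nonzeros per column such that, with probability at least $9/10$,

$$\tfrac23\|v\|^2\le\|\Pi v\|^2\le\tfrac43\|v\|^2\qquad\text{for all $v$ in the column space of }M. \tag{3}$$

*Proof of Corollary 4.* Let $X=M_U$, and let $c$ be the column of $M$ corresponding to $b$. Since $J_Ux-b$ is a linear combination of columns of $J$, Theorem 1 gives $\|J_Ux-b\|=\|Xx-c\|$ for every $x$. Call the minimum value $\mu$.

Draw $\Pi$ and assume (3). Compute $\Pi M$. By Gram–Schmidt, find $R$ such that the columns of $\Pi XR$ are an orthonormal basis of the column space of $\Pi X$. This takes time $\tilde O(z+d^3)$.

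Define $Y=XR$ and $G=Y^\top Y$; neither matrix is formed. By (3), $\Pi$ is injective on the column space of $X$, so $Y$ and $X$ have the same column space. Since $\|\Pi Yy\|=\|y\|$, (3) also puts the eigenvalues of $G$ in $[3/4,3/2]$.

Let $y^*$ minimize $\|Yy-c\|$. Then $Gy^*=Y^\top c$ and, for all $y$,

$$\|Yy-c\|^2=\mu^2+\|G^{1/2}(y-y^*)\|^2. \tag{4}$$

Start from $y_0=(\Pi Y)^\top\Pi c$, which minimizes $\|\Pi(Yy-c)\|$. By (3),

$$\|Yy_0-c\|^2\le\tfrac32\|\Pi(Yy_0-c)\|^2\le\tfrac32\|\Pi(Yy^*-c)\|^2\le2\mu^2 .$$

Now iterate $y_{t+1}=y_t+Y^\top(c-Yy_t)$, so that $y_{t+1}-y^*=(I-G)(y_t-y^*)$. The matrix $I-G$ commutes with $G^{1/2}$ and has operator norm at most $1/2$. Hence (4) gives

$$\|Yy_t-c\|^2\le(1+4^{-t})\mu^2 .$$

Return $\hat x=Ry_t$ for $t=\lceil\log_4(1/\varepsilon)\rceil$. Each iteration multiplies vectors by $R$, $X$, $X^\top$ and $R^\top$, at cost $O(z\log n+d^2)$. ∎

If we take $\Pi$ to be the CountSketch of Section 3 with accuracy $1/3$, the same proof needs no cited result and gives $d^4$ in place of $d^3$.

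## 5. The logarithm in Theorem 1 is necessary

The following bound holds even if $M$ may depend arbitrarily on the data and have any number of rows. The proof uses the disjoint-events argument behind Hansel's lemma [11].

**Proposition 5.** Let each table consist of a constant shared key column and a $p\times p$ identity matrix on its own columns, so that $n=2p$ and $z=\Theta(p)$. Every real matrix $M$ with $\|Mx\|=\|Jx\|$ for all $x$ has at least $p\log_2p$ nonzeros.

*Proof.* Let $u_1,\dots,u_p$ and $v_1,\dots,v_p$ be the columns of $M$ corresponding to the two identity matrices. Since $M^\top M=J^\top J$, the $u_i$ are pairwise orthogonal and $\langle u_i,v_j\rangle=1$ for all $i,j$.

Let $v$ be the sparsest of the $v_j$, and let $s=\operatorname{nnz}(v)$. Each $u_i$ has the same nonzero sign as $v$ in some coordinate. Assign $u_i$ to one such coordinate. This divides the $u_i$ into at most $s$ classes. Two vectors in one class have positive product in the assigned coordinate. Being orthogonal, they must have opposite signs in another.

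Choose an independent uniform sign for every coordinate. The event that these signs agree with those of $u_i$ on its whole support has probability $2^{-\operatorname{nnz}(u_i)}$. Within a class these events are disjoint, so

$$\sum_i2^{-\operatorname{nnz}(u_i)}\le s .$$

By convexity, $\sum_i\operatorname{nnz}(u_i)\ge p\log_2(p/s)$. Adding the nonzeros of the $v_j$ gives

$$\operatorname{nnz}(M)\ge p\log_2(p/s)+ps\ge p\log_2p. \qquad ∎$$

This bound concerns exact compression only. It does not show that the logarithm is needed in Theorem 2.

## References

1. R. Jayaram, A. Samadian, D. P. Woodruff, P. Ye. In-database regression in input sparsity time. ICML 2021. arXiv:2107.05672.
2. T. D. Ahle, M. Kapralov, J. B. T. Knudsen, R. Pagh, A. Velingker, D. P. Woodruff, A. Zandieh. Oblivious sketching of high-degree polynomial kernels. SODA 2020.
3. M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford. Uniform sampling for matrix approximation. ITCS 2015.
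4. J. Nelson, H. L. Nguyễn. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. FOCS 2013. Theorem numbers refer to arXiv:1211.1002.
5. D. Olteanu, N. Vortmeier, Đ. Živanović. Givens rotations for QR decomposition, SVD and PCA over database joins. arXiv:2204.00525. Conference version in SIGMOD 2022.
6. X. Shi, D. P. Woodruff. Sublinear time numerical linear algebra for structured matrices. AAAI 2019. arXiv:1912.06060.
7. G.-S. Cheon, B. L. Shader. Sparse orthogonal matrices and the Haar wavelet. *Discrete Applied Mathematics* 101 (2000).
8. K. L. Clarkson, D. P. Woodruff. Low rank approximation and regression in input sparsity time. STOC 2013.
9. X. Meng, M. W. Mahoney. Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression. STOC 2013.
10. D. P. Woodruff. Sketching as a tool for numerical linear algebra. *Foundations and Trends in Theoretical Computer Science* 10 (2014). arXiv:1411.4357.
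11. G. Hansel. Nombre minimal de contacts de fermeture nécessaires pour réaliser une fonction booléenne symétrique de $n$ variables. *C. R. Acad. Sci. Paris* 258 (1964).
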